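\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Gr}{Gram}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A central limit theorem for the homology torsion of random 2-dimensional determinantal hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_n$ be a random $2$-dimensional determinantal hypertree on $n$ vertices. It is known that $n^{-2}\log|H_1(T_n,\mathbb{Z})|$ converges to a positive constant. We determine the fluctuations: $\log|H_1(T_n,\mathbb{Z})|$ is asymptotically normal, with variance $(\varsigma^2+o(1))n^2$ for some $\varsigma>0$.

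We also show that on the scale of these fluctuations, the size of the homology group can be read off from the numbers of bounded subcomplexes.

The proof follows the harmonic cocycles as the faces are revealed in a random order, until fewer than $n^{1-c}$ faces are missing.
\end{abstract}

\section{Introduction}

A $2$-dimensional \emph{hypertree} on $[n]$ is a $2$-dimensional simplicial complex which contains every edge, has exactly $N=\binom{n-1}{2}$ triangular faces, and has finite first integral homology. Hypertrees play the role of spanning trees in dimension two, but they can carry a lot of torsion. By a theorem of Kalai \cite{kalai}, the formula
\begin{equation}\label{measure}
\PP(T_n=S)=n^{-\binom{n-2}{2}}\,|H_1(S,\mathbb{Z})|^2
\end{equation}
defines a probability measure on hypertrees. The random complex $T_n$ is the \emph{determinantal hypertree}, see \cite{lyons,KN}.

There are two basic questions about the group $H_1(T_n,\mathbb{Z})$: what does it look like at a given prime, and how large is it? Kahle and Newman \cite{KN} conjectured that its $p$-torsion is asymptotically Cohen--Lenstra distributed. M\'esz\'aros proved that $\dim H_1(T_n,\mathbb{F}_p)=o(n^2)$ \cite{bounds,using} and disproved the conjecture for $p=2$ \cite{two}. Recently Jung \cite{jung} proved it for all odd $p$. So a fixed odd prime contributes only a bounded factor to the order. The order itself is huge: M\'esz\'aros \cite{growth} showed that $n^{-2}\log|H_1(T_n,\mathbb{Z})|$ converges in probability to a positive constant, and M\'esz\'aros and Peled \cite{MP} extended this law of large numbers to other determinantal complexes. These results locate the order up to a factor of $e^{o(n^2)}$.

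We prove that the true fluctuations are by a factor of $e^{\Theta(n)}$, and we find their limiting distribution.

\begin{theorem}\label{thm1}
There is a constant $\varsigma>0$ such that $\Var\log|H_1(T_n,\mathbb{Z})|=(\varsigma^2+o(1))n^2$, and
\[\frac{\log|H_1(T_n,\mathbb{Z})|-\E\log|H_1(T_n,\mathbb{Z})|}{\varsigma n}\]
converges in distribution to a standard normal random variable.
\end{theorem}

By \eqref{measure}, this is also a central limit theorem for the logarithm of the probability of the sampled hypertree. So for $T_n$, it refines the asymptotic equipartition property of \cite{MP}.

Our second theorem explains where the fluctuations come from. We identify a complex with its set of triangular faces. Two triangles are \emph{adjacent} if they share an edge, and connectivity of sets of triangles refers to this relation. A \emph{local statistic} is a function
\[Q(S)=\sum_{K\subset S}w(K),\]
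where $w(K)$ depends only on the isomorphism type of $K$, and $w$ is supported on finitely many connected types. In particular, $w$ does not depend on $n$.

\begin{theorem}\label{thm2}
For every $\eta>0$, there is a local statistic $Q$ such that
\[\limsup_{n\to\infty}\frac1{n^2}\Var\big(\log|H_1(T_n,\mathbb{Z})|-Q(T_n)\big)\le\eta.\]
\end{theorem}

Let us describe the proof. Up to an affine transformation, $\log|H_1(T_n,\mathbb{Z})|$ is the logarithm of the Gram determinant of the boundaries of the faces. We regularize this determinant by deleting each face with probability $\eps$. For fixed $\eps$, the result can be approximated by local statistics. For $\eps\le n^{-1-c}$, the regularization changes the logarithm only by $o(n)$. The difficulty is to show that the scales in between contribute little to the variance.

By a Poincar\'e inequality, it is enough to understand the squared distance of the boundary of a typical face from the span of the other undeleted ones. We show that halving $\eps$ has a predictable effect on this quantity. Let $y\approx0.2032$ be the smaller solution of
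\[y=e^{-2(1-y)}.\]
For a fraction $y$ of the faces the squared distance hardly changes, and for almost all other faces it is halved. The first case is explained by a local configuration. The second one is a delocalization statement about harmonic cocycles. Its proof needs the projections of adjacent edges to the space of harmonic cocycles to be nearly orthogonal. This is automatic for $\eps\gg1/n$, which just fails to be enough. We get below $1/n$ by using the expansion of the vertex links.

For dense matrices with independent entries, central limit theorems for the logarithm of the determinant were obtained by Girko \cite{girko} and by Nguyen and Vu \cite{NV}. There the variance is logarithmic in the size of the matrix, while here it is linear. For sparse models, central limit theorems are known for sums of smooth functions of the eigenvalues, see Shcherbina and Tirozzi \cite{ST} for random graphs, and Kanazawa and Trinh \cite{KT} for the Linial--Meshulam complex. We use the familiar scheme of such proofs, polynomial approximation together with a variance bound. The new problem is the singularity of the logarithm at zero, which has to be controlled on the scale of the fluctuations. The equation in Section~\ref{secequation} is a relative of the cavity equations of Bordenave, Lelarge and Salez \cite{BLS} and of Linial and Peled \cite{LP16}.

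To show that $\varsigma>0$, we compare $T_n$ with the \emph{$1$-out complex} $S_2(n,1)$ of Linial and Peled \cite{LP19}, in which every edge independently picks a uniform random triangle containing it. The two models have the same local weak limit \cite{local}. We will see that every local statistic also has the same asymptotic variance in both.

Our proof identifies $\varsigma$ as a limit of constants attached to local statistics, but it gives no closed formula. It also does not determine the mean up to an error of $o(n)$. We expect Theorem~\ref{thm1} to hold in every dimension $d\ge2$, with variance of order $n^d$. For this, one would have to extend Section~\ref{secflat} to $\eps\ll n^{-d/2}$.

\section{Preliminaries on determinantal hypertrees}

Throughout, $n$ is large, and $c,C$ are positive absolute constants which may change from line to line. We write $T=T_n$, $X+\tau=X\cup\{\tau\}$ and $X-\tau=X\setminus\{\tau\}$.

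\subsection{Harmonic cocycles}

We give the space of real $1$-chains of the complete graph the orthonormal basis $uv$ $(u<v)$, and we set $vu=-uv$, $uu=0$ and $g(uv)=\ip{g}{uv}$. The boundary of a triangle $\tau$ with vertices $u,v,z$ is $\partial\tau=uv+vz+zu$. The order of the vertices only affects the sign. The cycle space $\mathcal{Z}$ has dimension $N$, its orthogonal complement consists of the coboundaries, and
\begin{equation}\label{frame}
\sum_\tau\ip{g}{\partial\tau}^2=n|g|^2\qquad\text{for all }g\in\mathcal{Z},
\end{equation}
where the sum is over all $\binom n3=nN/3$ triangles.

For a set $X$ of triangles, let $\Gr(X)=\det(\ip{\partial\tau}{\partial\tau'})_{\tau,\tau'\in X}$. The random set $T$ is determinantal with kernel $\ip{\partial\tau}{\partial\tau'}/n$, see \cite{lyons,KN}. That is,
\begin{equation}\label{incl}
\PP(X\subset T)=n^{-|X|}\Gr(X)\le(3/n)^{|X|}.
\end{equation}
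Comparing this with \eqref{measure}, we get
\begin{equation}\label{gramH}
\Gr(T)=n^{n-2}|H_1(T,\mathbb{Z})|^2.
\end{equation}
At most $(Cn)^h$ connected sets of $h$ triangles contain a given edge. So by \eqref{incl}, the number of faces within a bounded distance of an edge has bounded moments. In particular, this holds for the number $\deg(e)$ of faces containing $e$. The same is true in $S_2(n,1)$.

Let
\[V_X=\{g\in\mathcal{Z}:\ip{g}{\partial\tau}=0\text{ for all }\tau\in X\}\]
be the space of harmonic cocycles of $X$, and let $P_X$ be the orthogonal projection to $V_X$. When $X$ is clear from the context, we write $x_e=P_Xe$ for an oriented edge $e$, and $x_\tau=P_X\partial\tau$ for a triangle $\tau$. If $x_\tau\ne0$, then
\begin{equation}\label{update}
\Gr(X+\tau)=\Gr(X)|x_\tau|^2\qquad\text{and}\qquad P_{X+\tau}=P_X-\frac{x_\tau x_\tau^{\mathsf T}}{|x_\tau|^2}.
\end{equation}

\subsection{Deleting random faces}

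Give every triangle an independent uniform label from $[0,1]$, and let $X_\eps$ be the set of faces of $T$ whose label is larger than $\eps$. We let $\eps$ decrease from $1$ to $0$. Given the history up to $\eps$, the hypertree $T$ is conditioned to contain $X=X_\eps$. So a triangle $\tau$ is in $T\setminus X$ with probability $|x_\tau|^2/n$, and the labels of the missing faces are uniform on $[0,\eps]$. Thus, in the time parameter $\log(1/\eps)$, we have a Markov process which adds $\tau$ at rate $|x_\tau|^2/n$. This is the sequential sampling algorithm of \cite{HKPV}.

Let $(u,v,z)$ be a uniform random triple of distinct vertices, independent of everything else, and let $\sigma$ be the corresponding oriented triangle. We set $e_1=uv$, $e_2=vz$, $e_3=zu$ and $x_i=x_{e_i}$. With $X=X_\eps$, we define
\[W_\eps(e)=\frac{|x_e|^2}{\eps}\qquad\text{and}\qquad Z_\eps=\frac{|x_\sigma|^2}{\eps}.\]
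By \eqref{frame} and \eqref{update}, $P_{X_\eps}/\eps$ is a martingale. So $W_\eps(e)$ is a martingale with mean $1-2/n$, and $\E Z_\eps=3$. Since $\sum_{e'}\ip{x_e}{x_{e'}}^2\le1$, symmetry gives
\begin{equation}\label{ward}
\E\ip{x_e}{x_{e'}}^2\le C/n\qquad\text{for any two distinct edges }e,e'.
\end{equation}

The next identity is a form of the Campbell--Mecke formula.

\begin{lemma}\label{mecke}
For any function $f$,
\[\E\sum_{\tau\in T}f\big(\tau,(X_{\eps'}-\tau)_{\eps'\ge\eps}\big)=\frac1{\eps n}\E\sum_\tau|P_{X_\eps}\partial\tau|^2f\big(\tau,(X_{\eps'})_{\eps'\ge\eps}\big).\]
Restricting the sum on the left to $\tau\in X_\eps$ multiplies its expectation by $1-\eps$.
\end{lemma}
\begin{proof}
The term of $\tau$ on the left is independent of the label of $\tau$. This gives the second statement. It also shows that restricting the sum to $T\setminus X_\eps$ multiplies the expectation by $\eps$. Now condition on the history up to $\eps$.
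\end{proof}

We will apply the following consequence twice.

\begin{lemma}\label{balance}
For every set $X$ of triangles and every oriented edge $e$, let $h_X(e)$ be a $1$-chain, and assume that $h_X(-e)=-h_X(e)$. Then for $X=X_\eps$,
\[(1-\eps)\Big(1-\frac2n\Big)\E\sum_{i=1}^3\ip{x_\sigma}{h_{X+\sigma}(e_i)}=3\eps\,\E\ip{(P_\emptyset-P_X)e_1}{h_X(e_1)}.\]
\end{lemma}
\begin{proof}
The vectors $d_\tau=P_{X-\tau}\partial\tau/|P_{X-\tau}\partial\tau|^2$ $(\tau\in X)$ lie in the span of the vectors $\partial\tau$ $(\tau\in X)$, and they form the dual basis. So $\sum_{\tau\in X}d_\tau(\partial\tau)^{\mathsf T}=P_\emptyset-P_X$, and therefore
\[\sum_{\tau\in X}\sum_e\ip{\partial\tau}{e}\ip{d_\tau}{h_X(e)}=\sum_e\ip{(P_\emptyset-P_X)e}{h_X(e)}.\]
Take expectations, apply Lemma~\ref{mecke} on the left, and use that $N=(1-\frac2n)\binom n2$.
\end{proof}

Let $\rho$ be a uniform random face of $T$, and let $k_\eps=|P_{X_\eps-\rho}\partial\rho|^2$. By Lemma~\ref{mecke},
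\begin{equation}\label{biased}
\E f\Big(\frac{k_\eps}{\eps},\frac{k_{2\eps}}{2\eps}\Big)=\frac13\E\big[Z_\eps f(Z_\eps,Z_{2\eps});\,Z_\eps>0\big].
\end{equation}
In particular, $\PP(k_\eps\le s)\le s/\eps$. Since $k_\eps\le k_{2\eps}\le3$, it follows that
\begin{equation}\label{ktails}
\E(\log k_\eps)^4\le C\log^4(2/\eps)\qquad\text{and}\qquad\E(k_{2\eps}/k_\eps)\le2.
\end{equation}

\subsection{Two concentration inequalities}

Both $T$ and $X_\eps$ are determinantal with a symmetric kernel, so they are strongly Rayleigh \cite{BBL}. Pemantle and Peres \cite[Theorem 3.2]{PP} proved that if $X$ is a strongly Rayleigh random set, and $f$ changes by at most $1$ when an element is added, then
\begin{equation}\label{conc}
\PP(|f(X)-\E f(X)|>a)\le5\exp\Big(-\frac{a^2}{16(a+2\E|X|)}\Big).
\end{equation}
Anari, Liu, Oveis Gharan and Vinzant \cite[Theorem 1.1]{ALOV} proved that the following Markov chain has spectral gap at least $1/N$ for every strongly log-concave measure on $N$-element sets: delete a uniform random element, and resample the set conditionally on containing the other elements. Homogeneous strongly Rayleigh measures are strongly log-concave. The Dirichlet form of the chain is $\E\Var(f(T)\mid T-\rho)$. So for any two functions $f$ and $\tilde f$,
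\begin{equation}\label{poincare}
\Var f(T)\le N\,\E\big(f(T)-\tilde f(T-\rho)\big)^2.
\end{equation}

\section{An equation for the lengths of the projected edges}\label{secequation}

Let $\eps_1=n^{-1/1000}$. In this section, $\eps_1\le\eps\le1/100$ and $X=X_\eps$. Let $W,W',W''$ be independent copies of $W_\eps(e_1)$. First we show that the edge lengths are quasirandom in the sense of the cut norm \cite{lovasz}.

\begin{lemma}\label{cut}
Let $\varphi:[0,1]\to[0,1]$ be $M$-Lipschitz, where $M\ge1$. With probability at least $1-e^{-n}$, for all $A,B\subset[n]$,
\[\Big|\sum_{a\in A,\,b\in B}\varphi(|x_{ab}|^2)-|A||B|\,\E\varphi(\eps W)\Big|\le Mn^{1.6}.\]
\end{lemma}
\begin{proof}
By \eqref{update}, adding a triangle to $X$ changes the vector $(|x_e|^2)_e$ by at most $1$ in the $\ell^1$ norm. So the sum changes by at most $2M$. Its expectation is $|A||B|\E\varphi(\eps W)+O(n)$. Apply \eqref{conc} with $a=n^{1.6}/4$, and take a union bound over the $4^n$ pairs $A,B$.
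\end{proof}

For $s>0$, let
\[\lambda(s)=\E e^{-s/W},\qquad U(s)=\E We^{-s/W},\]
where $e^{-s/0}=0$. Define $\lambda_2$ and $U_2$ in the same way, with $W'+W''$ in place of $W$. These functions are decreasing, $U'=-\lambda$ and $U_2'=-\lambda_2$.

\begin{lemma}\label{rde}
For all $s\ge\eps$, we have $\big|\lambda(s)-U(s)\big(\eps+(1-\eps)\lambda_2(s)\big)\big|\le\eps^3$.
\end{lemma}
\begin{proof}
Let $\chi(w)=e^{-s/w}$, which is $1/s$-Lipschitz. Lemma~\ref{balance} with $h_X(e)=\chi(|P_Xe|^2/\eps)e$ gives
\begin{equation}\label{rde1}
(1-\eps)\E\Big[\frac{\ip{x_\sigma}{x_1}}{\eps}\chi\Big(\frac{|P_{X+\sigma}e_1|^2}{\eps}\Big)\Big]=\lambda(s)-\eps U(s)+O(1/n).
\end{equation}
Let $\kappa_i=|x_i|^2$, $\kappa=\kappa_1+\kappa_2+\kappa_3$ and $\vartheta=\max_{i\ne j}|\ip{x_i}{x_j}|$. Then $\ip{x_\sigma}{x_1}=\kappa_1+O(\vartheta)$, and
\[|P_{X+\sigma}e_1|^2=\kappa_1(\kappa_2+\kappa_3)/\kappa+O(\vartheta).\]
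Indeed, this follows from \eqref{update} if $\kappa>20\vartheta$, and otherwise both sides are $O(\vartheta)$. So by \eqref{ward}, the expectation in \eqref{rde1} is $\E f(\kappa_1,\kappa_2,\kappa_3)+O(\eps^{-3}n^{-1/2})$, where
\[f(\kappa_1,\kappa_2,\kappa_3)=\frac{\kappa_1}{\eps}\,\chi\Big(\frac{\kappa_1}{\eps}\Big)\chi\Big(\frac{\kappa_2+\kappa_3}{\eps}\Big).\]

The supremum and the Lipschitz constant of $f$ on $[0,1]^3$ are $O(\eps^{-3})$. Let $M=\lceil n^{0.08}\rceil$, and let $\varphi_0,\dots,\varphi_M$ be the piecewise linear partition of unity on $[0,1]$ with nodes $j/M$. Up to an error of $O(\eps^{-3}/M)$, the function $f$ is a combination of the products $\varphi_i(\kappa_1)\varphi_j(\kappa_2)\varphi_l(\kappa_3)$ with coefficients $O(\eps^{-3})$. In the average of such a product over $(u,v,z)$, we can replace the factors by their means one at a time: fix the vertex not involved in the factor, and use Lemma~\ref{cut}. Each replacement costs $O(Mn^{-0.4})$. Thus
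\[\E f(\kappa_1,\kappa_2,\kappa_3)=\E f(\eps W,\eps W',\eps W'')+O(\eps^{-3}n^{-0.08})=U(s)\lambda_2(s)+o(\eps^3).\qedhere\]
\end{proof}

Let $c_1=10^{-5}$. We say that an edge $ab$ is \emph{supported} at $\eps$ if at least $c_1n$ vertices $z$ satisfy $W_\eps(az),W_\eps(bz)\ge c_1$. It is \emph{strongly supported} if at least $3c_1n$ vertices $z$ satisfy $W_\eps(az),W_\eps(bz)\ge4c_1$.

\begin{lemma}\label{tails}
Let $\eps_1\le\eps\le1/100$. Then
\begin{enumerate}[(a)]
\item $\E\min(W,1)\ge0.009$;
\item $\E[W;\,W>t]\le y+Ct^{-c}$ for all $t\ge1$;
\item a given edge is strongly supported at $\eps$ with probability at least $1-n^{-c}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that $U(1)<0.99$. Assume the contrary. Then $\lambda(1)\le U(0+)-U(1)\le0.01$. We show by induction that $\lambda(2^j)\le0.01\cdot4^{-j}$. If this holds for all $j\le i$, then for $s=2^{i+1}$,
\[U(s)\ge0.99-\sum_{j\le i}2^j\lambda(2^j)\ge0.97.\]
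So $\lambda(s)\ge0.96\lambda_2(s)$ by Lemma~\ref{rde}. The inequality $\max(a,b)\ge a+b-\sqrt{ab}$ gives $\lambda_2(s)\ge2\lambda(s)-\lambda(s/2)^2$. Thus $0.92\lambda(s)\le\lambda(s/2)^2$, which completes the induction. It follows that $U\ge0.97$ everywhere, but $U(s)$ tends to $0$. This proves the claim. Part (a) follows, because $\min(w,1)\ge w-we^{-1/w}$.

By Lemma~\ref{rde}, $U'\le-(1-\eps)\lambda_2U+\eps^3$ on $[\eps,\infty)$. Since $U_2(\eps)=2-O(\eps)$, integration gives
\[U(s)\le\exp(U_2(s)-2)+C\eps\qquad\text{for }\eps\le s\le2/\eps.\]
We have $e^{-2s/(a+b)}\le e^{-s/a}+e^{-s/b}$ and $\lambda(s)\le1/s$. So $U_2(2s)\le2U(s)+2/s$, and
\[U(2s)\le e^{-2(1-U(s))}+C/s\qquad\text{for }1\le s\le1/\eps.\]
The map $a\mapsto e^{-2(1-a)}$ is increasing and strictly convex, with fixed points $y$ and $1$. Since $U(s)<0.99$, we get $(U(2s)-y)^+\le(1-c)(U(s)-y)^++C/s$. Thus $U(s)\le y+Cs^{-c}$ for $1\le s\le1/\eps$. Now (b) follows from $\E[W;W>t]\le e^{1/\sqrt t}U(\sqrt t)$ and $W\le1/\eps$.

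For (c), let $m(a,b)=\min(W_\eps(ab),1)$ and $\mu=\E\min(W,1)$. By Lemma~\ref{cut}, $m-\mu$ has normalized cut norm at most $n^{-0.39}$ with probability at least $1-e^{-n}$. As in \cite[Lemma 2.1]{bounds}, this implies that the average of $|\frac1n\sum_zm(a,z)m(z,b)-\mu^2|$ over $a,b$ is $O(n^{-0.39})$. Since $\mu^2\ge8.1c_1$, all but an $O(n^{-0.39})$ fraction of the edges satisfy $\frac1n\sum_zm(a,z)m(z,b)\ge8c_1$. These edges are strongly supported.
\end{proof}

\section{Harmonic cocycles on the star of a vertex}\label{secflat}

Let $\alpha=\eps_1^{1/100}$ and $\omega=\alpha^{1/5}$. Let $\eps_0$ be the largest power of $1/2$ not exceeding $\sqrt\alpha/n$. We say that a vertex $u$ is \emph{flat} at $\eps$ if
\[\frac1n\sum_z|g(uz)|\le\omega\sqrt\eps\,|g|\qquad\text{for all }g\in V_{X_\eps}.\]

\begin{lemma}\label{flat}
For every $\eps\ge\eps_0$, a given vertex is flat at $\eps$ with probability at least $1-\omega$. Consequently,
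\begin{equation}\label{orth}
\PP\Big(\max_{i\ne j}|\ip{x_i}{x_j}|>\sqrt\omega\,\eps\Big)\le C\sqrt\omega.
\end{equation}
\end{lemma}
\begin{proof}
If $v$ is flat, then the average of $|\ip{x_1}{x_2}|=|x_1(vz)|$ over $z$ is at most $2\omega\sqrt\eps|x_1|$. So the first statement implies \eqref{orth} by Markov's inequality.

For $\eps\ge\eps_1$, all vertices are flat by the Cauchy--Schwarz inequality. The spaces $V_{X_\eps}$ shrink as $\eps$ decreases. So it is enough to prove the following for $\eps=\eps_1$, $X=X_\eps$ and a fixed vertex $u$: with probability at least $1-C\alpha$,
\begin{equation}\label{l1}
\sum_z|g(uz)|\le C\sqrt{\alpha n}\qquad\text{for all unit vectors }g\in V_X.
\end{equation}

\emph{The law of the link.} Let $Y$ be the set of faces of $X$ not containing $u$, and let $\Lambda$ be the link of $u$ in $X$. It is a subgraph of the complete graph $K'$ on $[n]\setminus\{u\}$. The unconditional law of the links of $T$ was found by Vander Werf \cite{werf}. We need the law of $\Lambda$ given $Y$.

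Let $D$ be the signed vertex-edge incidence matrix of $K'$. Then $\Pi=D^{\mathsf T}D/(n-1)$ is the projection to the coboundaries of $K'$. Let $P'$ be the projection to the space $V'$ of those elements of $V_Y$ that are supported on $K'$. For an edge $ab$ of $K'$, we have the orthogonal decomposition
\[P_Y(ua+ab+bu)=P'(ab)+\Pi(ab)+(ua-ub).\]
So the Gram matrix of these vectors is $P'+n\Pi$. By \eqref{incl} and \eqref{update}, given $Y$, the probability of any link is proportional to the corresponding principal minor of $\frac{1-\eps}{\eps n}(P'+n\Pi)$. Thus $\Lambda$ is conditionally determinantal, with kernel
\[\mathcal{K}=(1-\eps)\Pi+\gamma P',\qquad\gamma=\frac{1-\eps}{\eps n+1-\eps}.\]

With probability at least $1-2\alpha$, we have $|\Lambda|\le n/\alpha$. The spaces $V_X$ and $V'$ have codimensions $|\Lambda|$ and $n-2$ in $V_Y$, so the diagonals of $P_X$ and $P'$ differ by at most $|\Lambda|+n$ in the $\ell^1$ norm. Also, $\dim V_X$ is binomial with parameters $N$ and $\eps$. So by Lemma~\ref{cut} and Lemma~\ref{tails}(a), with probability at least $1-C\alpha$,
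\begin{equation}\label{goodY}
\tr P'\le\eps n^2,\qquad\sum_{a\in A,\,b\in B}\min\big(|P'(ab)|^2/\eps,1\big)\ge0.009|A||B|-n^{1.7}\quad\text{for all }A,B.
\end{equation}
We condition on such a $Y$. Call an edge $e$ of $K'$ \emph{light} if $|P'e|^2\le\eps^{3/4}$. At most $\alpha^{25}n^2$ edges are not light. Let $\Lambda_0$ be the set of light edges of $\Lambda$.

\emph{The elements of $V'$ are small on $\Lambda_0$.} Two distinct light edges are both in $\Lambda$ with probability at most $(2\eps^{-1/4}/n)^2$. So the squares of the off-diagonal entries of the submatrix $P'[\Lambda_0,\Lambda_0]$ have expected sum at most $4\eps^{-1/2}n^{-2}\tr P'\le4\eps^{1/2}$. Thus, with probability at least $1-4\eps^{1/4}$,
\begin{equation}\label{opnorm}
\|P'[\Lambda_0,\Lambda_0]\|\le\eps^{3/4}+\eps^{1/8}\le2\alpha^{12.5}.
\end{equation}

\emph{The graph $\Lambda_0$ expands.} Let $A,B$ be a partition of the vertices of $K'$ with $|A|,|B|\ge\alpha n$. Let $p=|A|/(n-1)$, and let $\Gamma$ be the set of light edges between $A$ and $B$. Let $I_\Gamma$ be the coordinate projection to $\Gamma$. The generating function of a determinantal process is
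\[\E\,\alpha^{2|\Lambda\cap\Gamma|}=\det\big(I-(1-\alpha^2)\mathcal{K}^{1/2}I_\Gamma\mathcal{K}^{1/2}\big).\]
By Fischer's inequality, this is at most the product of the determinants of the compressions to the ranges of $\Pi$ and $P'$. The first one is
\[\det\Big(I-\frac{(1-\alpha^2)(1-\eps)}{n-1}DI_\Gamma D^{\mathsf T}\Big)\le(p+2\alpha^2)^{|A|}(1-p+2\alpha^2)^{|B|}\le p^{|A|}(1-p)^{|B|}e^{4\alpha^2n}.\]
Here we used Hadamard's inequality, and then the inequality of arithmetic and geometric means on $A$ and on $B$. By \eqref{goodY}, the second one is at most
\[\exp\Big(-(1-\alpha^2)\gamma\sum_{e\in\Gamma}|P'e|^2\Big)\le e^{-c\alpha n}.\]
The sum of $p^{|A|}(1-p)^{|B|}$ over the sets $A$ of any given size is at most $1$. So apart from an event of probability at most $n\alpha^{-2\alpha^2n}e^{4\alpha^2n-c\alpha n}\le\alpha$, every such partition is crossed by at least $\alpha^2n$ edges of $\Lambda_0$.

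\emph{The proof of \eqref{l1}.} Assume that all the events above hold. Let $g\in V_X$ be a unit vector, let $\phi(z)=g(uz)$, and let $g'$ be the restriction of $g$ to $K'$. Since $g$ is a cycle, $\sum_z\phi(z)=0$ and $|\Pi g'|^2=|\phi|^2/(n-1)$. Also $g'=P'g'+\Pi g'$, and $g'(ab)=\phi(b)-\phi(a)$ for $ab\in\Lambda$. So \eqref{opnorm} gives
\[\sum_{ab\in\Lambda_0}(\phi(a)-\phi(b))^2\le\alpha^{12},\qquad\text{and thus}\qquad\sum_{ab\in\Lambda_0}|\phi(a)-\phi(b)|\le\alpha^5\sqrt n.\]
Let $m$ be a median of $\phi$. If $\phi>m+\alpha/\sqrt n$ on at least $\alpha n$ vertices, then the expansion applies to every level set $\{\phi>l\}$ with $m<l<m+\alpha/\sqrt n$. Integrating over $l$, we see that the last sum is at least $\alpha^3\sqrt n$, a contradiction. The same argument applies to $-\phi$. So $|\phi-m|\le\alpha/\sqrt n$ outside a set of at most $2\alpha n$ vertices. The $\ell^2$ norm of $\phi-m$ is at most $3$, so $\sum_z|\phi(z)-m|\le C\sqrt{\alpha n}$. Since $\sum_z\phi(z)=0$, the same bound holds for $(n-1)|m|$, and \eqref{l1} follows.
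\end{proof}

\section{The stability of the lengths}

For $0\ne x\in V_X$, let
\[\mathcal{A}(x)=\sum_{\tau:\,x_\tau\ne0}\frac{|x_\tau|^2}{n}\cos^4(x,x_\tau),\]
where $\cos(x,x')=\ip{x}{x'}/(|x||x'|)$, and let $\mathcal{A}(0)=0$. By \eqref{frame}, the same sum with $\cos^2$ in place of $\cos^4$ is equal to $1$. So $\mathcal{A}(x)\le1$. If $\mathcal{A}(x)$ is small, then the new faces shorten $x$ in many small steps. The next lemma is the main delocalization estimate.

\begin{lemma}\label{deloc}
For $\eps_0\le\eps\le1/100$ and $X=X_\eps$, we have
\[\E\big[\sqrt{W_\eps(e_1)}\,\mathcal{A}(x_1);\ e_1\text{ is supported}\big]\le C\eps^c.\]
\end{lemma}
\begin{proof}
Let $t=\eps^{-c_0}$, where the constant $c_0>0$ is so small that $\sqrt\omega\le t^{-10}$ and $\sqrt\eps\le1/t$ for all $\eps\ge\eps_0$. Let $r=t^{1/100}$. We may assume that $r$ is large. We write $W_i=W_\eps(e_i)$ and $Z=Z_\eps$.

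Let $[a]_\theta=\max(-\theta,\min(a,\theta))$. For any set $Y$ of triangles, let
\[h_Y(e)=\frac1n\sum_\tau\big[\ip{P_Ye}{\partial\tau}\big]_{\theta_Y(\tau)}\,\partial\tau,\qquad\text{where }\theta_Y(\tau)=r^{-4}\sqrt\eps\,|P_Y\partial\tau|.\]
By \eqref{frame}, $|h_Y(e)|\le|P_Ye|$. So by Lemma~\ref{balance}, the random variable
\[\Xi=-\frac1\eps\sum_{i=1}^3\ip{x_\sigma}{h_{X+\sigma}(e_i)}\]
satisfies $|\E\Xi|\le C\sqrt\eps$. We will see that up to small errors, $\Xi$ is a sum of nonnegative terms, and that these terms control $\mathcal{A}(x_1)$.

Let $W_i^+=|P_{X+\sigma}e_i|^2/\eps\le W_i$. Then $|\Xi|\le\sum_i(ZW_i^+)^{1/2}$. By Lemma~\ref{mecke} and H\"older's inequality,
\[\E(ZW_i^+)^{3/4}\le1+\E Z(W_i^+)^{3/4}\le1+C\,\E\deg(e_1)W_1^{3/4}\le C.\]
So $\E|\Xi|^{3/2}\le C$. Let $\mathcal{G}_0$ be the event that $u,v,z$ are flat, $W_1,W_2,W_3\le t$, and $|\ip{x_i}{x_j}|\le\sqrt\omega\,\eps$ for $i\ne j$. By Lemma~\ref{flat}, it has probability at least $1-C/t$. Let $\mathcal{G}=\mathcal{G}_0\cap\{Z\ge t^{-2}\}$. On $\mathcal{G}_0\setminus\mathcal{G}$, we have $|\Xi|\le3t^{-1/2}$. Therefore
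\begin{equation}\label{Xi}
\E[\Xi;\mathcal{G}]\le Ct^{-1/3}.
\end{equation}

Assume that $\mathcal{G}$ holds. Let $p_i=\ip{x_i}{x_\sigma}/|x_\sigma|^2$ and $q_i=W_i/(W_1+W_2+W_3)$. Then $p_1+p_2+p_3=1$ and $p_i=q_i+O(t^{-8})$. For a triangle $\tau$, write $a_i=\ip{x_i}{x_\tau}$, $a=a_1+a_2+a_3$ and $\theta=\theta_{X+\sigma}(\tau)$. By \eqref{update},
\[\Xi=\frac1{\eps n}\sum_\tau\xi_\tau,\qquad\xi_\tau=-a\sum_{i=1}^3[a_i-p_ia]_\theta,\qquad\theta^2=r^{-8}\eps\Big(|x_\tau|^2-\frac{a^2}{\eps Z}\Big).\]
Let $B_i$ be the set of triangles $\tau$ with $|a_i|\ge\sqrt\eps|x_\tau|/(20t)$, and let
\[R=\frac1{\eps n}\sum_{i\ne j}\sum_{\tau\in B_i}|a_i||a_j|.\]
Fix $X,u,v$ such that $v$ is flat, and let $\tau\in B_1$. The average of $|a_2|=|x_\tau(vz)|$ over $z$ is at most $2\omega\sqrt\eps|x_\tau|\le40t\omega|a_1|$. Since $\sum_\tau a_1^2=\eps nW_1$, symmetry gives
\begin{equation}\label{R}
\E[R;\mathcal{G}]\le Ct\omega\le C/t.
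\end{equation}

If $\tau\notin B_1\cup B_2\cup B_3$, then $\theta\ge\frac12r^{-4}\sqrt\eps|x_\tau|\ge|a_i-p_ia|$ for all $i$. So no truncation takes place, and $\xi_\tau=0$. In this case, we set $M_\tau=0$. Otherwise, assume for example that $|a_1|$ is the largest of the three numbers $|a_i|$, so $\tau\in B_1$. Replacing $a_2,a_3$ by $0$ and $p_i$ by $q_i$, we get
\[\xi_\tau=M_\tau+O\big(|a_1|(|a_2|+|a_3|)+t^{-8}a_1^2\big),\]
where
\[M_\tau=|a_1|\Big(\big[q_2|a_1|\big]_\theta+\big[q_3|a_1|\big]_\theta-\big[(q_2+q_3)|a_1|\big]_\theta\Big)\ge0.\]
Let $M=\frac1{\eps n}\sum_\tau M_\tau$. By \eqref{Xi} and \eqref{R}, we have $\E[M;\mathcal{G}]\le Ct^{-1/3}$.

Now assume that $\mathcal{G}_0$ holds and $W_1,W_2,W_3\in[1/r,r]$. Then $\mathcal{G}$ holds, and $q_2,q_3\ge q$, where $q=1/(3r^2)$. Let $\tau$ be a triangle with $|\cos(x_1,x_\tau)|\ge1/r$. Then
\[r^{-3/2}\sqrt\eps|x_\tau|\le|a_1|\le r^{1/2}\sqrt\eps|x_\tau|,\]
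and in particular $\tau\in B_1$. If $|a_2|+|a_3|\ge q|a_1|/4$, then $a_1^2\le12r^2|a_1|(|a_2|+|a_3|)$. Otherwise $|a_1|$ is the largest, and
\[\frac{a^2}{\eps Z}\le(1+q/4)^2\frac{W_1}{Z}|x_\tau|^2\le(1-q)|x_\tau|^2.\]
So $r^{-6}|a_1|\le\theta\le q|a_1|$, and $M_\tau=\theta|a_1|\ge r^{-6}a_1^2$. Summing over $\tau$, we obtain
\[\mathcal{A}(x_1)\le r^{-2}+12r^3R+r^7M.\]
Thus $\E[\mathcal{A}(x_1);\,W_1,W_2,W_3\in[1/r,r]]\le Cr^{-2}$.

If $e_1$ is supported, then $W_2,W_3\ge c_1\ge1/r$ with conditional probability at least $c_1$. Also $\PP(W_i>r)\le1/r$. Therefore
\[\E\big[\mathcal{A}(x_1);\ e_1\text{ is supported},\ W_1\in[1/r,r]\big]\le C/r.\]
Finally, $\E[\sqrt{W_1};\,W_1\notin[1/r,r]]\le2r^{-1/2}$. So the lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{stable}
For $\eps_0\le\eps''\le\eps'\le1/100$ and any edge $e$, we have
\[\E\Big|\sqrt{W_{\eps'}(e)}-\sqrt{W_{\eps''}(e)}\Big|\le C(\eps')^c.\]
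\end{lemma}
\begin{proof}
Adding $\tau$ multiplies $W_\eps(e)$ by $1-\cos^2(x_e,x_\tau)$. We have $\sqrt{1-s}\ge1-s/2-s^2/2$ on $[0,1]$. So in the time parameter $\log(1/\eps)$, the drift of $\sqrt{W_\eps(e)}$ is at least $-\frac12\sqrt{W_\eps(e)}\mathcal{A}(x_e)$. Let $\tilde\eps\in[\eps'',\eps']$ be a stopping time, and let $w=W_{\eps'}(e)$ and $\tilde w=W_{\tilde\eps}(e)$. Since $W_\eps(e)$ is a martingale,
\begin{equation}\label{drift}
\E\frac{(\sqrt w-\sqrt{\tilde w})^2}{\sqrt w}=2\E(\sqrt w-\sqrt{\tilde w})\le\int_{\eps''}^{\eps'}\E\big[\sqrt{W_\eps(e)}\mathcal{A}(x_e);\,\eps>\tilde\eps\big]\frac{d\eps}{\eps},
\end{equation}
where $0/0=0$.

We claim that for every $\eps\in[\eps_0,1/100]$, a given edge is supported at $\eps$ with probability at least $1-n^{-c}$. For $\eps\ge\eps_1$, this follows from Lemma~\ref{tails}(c). For smaller $\eps$, we run the process from $\eps_1$ to $\eps_0$. We say that an edge $e$ with $W_{\eps_1}(e)\ge4c_1$ \emph{drops} at the first time when $W_\eps(e)<c_1$. A vertex \emph{stops} as soon as $c_1n$ of its edges have dropped. An edge which is strongly supported at $\eps_1$ remains supported until one of its endpoints stops.

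Let $\mathcal{D}$ be the set of edges which are not strongly supported at $\eps_1$, or which drop no later than the first time one of their endpoints stops. By \eqref{drift}, Lemma~\ref{deloc} and Lemma~\ref{tails}(c), a given edge is in $\mathcal{D}$ with probability at most $n^{-c}$. Let $\mathcal{B}$ be the set of vertices which have degree at least $c_1n/2$ in $\mathcal{D}$. Then $\E|\mathcal{B}|\le Cn^{1-c}$. When a vertex stops, each of its dropped edges is in $\mathcal{D}$ or leads to a vertex which stopped strictly earlier. So if $|\mathcal{B}|<c_1n/2$, there is no first vertex outside $\mathcal{B}$ that stops. The claim follows.

By the claim and Lemma~\ref{deloc}, $\E\sqrt{W_\eps(e)}\mathcal{A}(x_e)\le C\eps^c$ for all $\eps\in[\eps_0,1/100]$. Now use \eqref{drift} with $\tilde\eps=\eps''$, and the Cauchy--Schwarz inequality.
\end{proof}

\section{Bounding the influence of a face}

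First we account for the mass $y$ in Lemma~\ref{tails}(b). A \emph{pattern} of order $s$ consists of a set of triangles $K=\{\tau_1,\dots,\tau_s\}$, a root $\tau_1$, and a set of edges $F=\{f_1,\dots,f_s\}$, built as follows. The edge $f_1$ is an edge of $\tau_1$. For $i>1$, the triangle $\tau_i$ is the union of some $f_j$ with $j<i$ and a vertex not used before, and $f_i$ is one of its two new edges. The pattern \emph{occurs} if $K$ is exactly the set of those faces of $T$ that contain an edge of $F$. In this case, we call $\tau_1$ a \emph{peripheral} face of order $s$.

Assume that the pattern occurs. Choosing the signs one by one, we find a vector $g$ which is $\pm1$ on $F$ and $0$ elsewhere, such that
\begin{equation}\label{gdef}
\ip{g}{\partial\tau_1}=1\qquad\text{and}\qquad\ip{g}{\partial\tau}=0\quad\text{for all }\tau\in T-\tau_1.
\end{equation}
The next calculation is similar to the one made for pentagons in \cite{two}.

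\begin{lemma}\label{periph}
For $\ell\le\log n$, the face $\rho$ is peripheral of order at most $\ell$ with probability at least $y-Ce^{-c\ell}$.
\end{lemma}
\begin{proof}
Fix a pattern of order $s\le\ell$. Let $Y_0$ be the set of triangles with no edge in $F$, and let $Y=Y_0\cup K$. Define $\Psi:\mathcal{Z}\to\mathbb{R}^Y$ by $\Psi g=n^{-1/2}(\ip{g}{\partial\tau})_{\tau\in Y}$. By the Cauchy--Binet formula, $\PP(T\subset Y)=\det\Psi^{\mathsf T}\Psi$.

The space $\mathcal{Z}$ is the orthogonal sum of the span of the vectors $P_\emptyset f_i$ and the space $\mathcal{Z}_F$ of cycles vanishing on $F$. The vectors $P_\emptyset f_i$ have length at most $1$. Their images lie in $\mathbb{R}^K$, and they form a triangular matrix with diagonal entries $\pm n^{-1/2}$. Since $V_T=0$, it follows that $T\subset Y$ forces $K\subset T$. It also follows that
\[\det\Psi^{\mathsf T}\Psi\ge n^{-s}\det(I-B/n),\]
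where $B$ is the operator on $\mathcal{Z}_F$ with quadratic form $\sum_{\tau\notin Y_0}\ip{g}{\partial\tau}^2$. There are at most $sn$ triangles outside $Y_0$. Each of them has at most two edges outside $F$, and each edge outside $F$ is in at most $s$ of them. So $\tr B\le2sn$ and $\|B\|\le2s$. Thus the pattern occurs with probability at least $n^{-s}e^{-2s}(1-Cs^2/n)$.

By Cayley's formula, there are $nN\binom{n-3}{s-1}s^{s-2}2^{s-1}$ patterns of order $s$. Two different patterns of order at most $\ell$ with the same root can not both occur. Indeed, the difference of the two vectors in \eqref{gdef} is a coboundary supported on fewer than $n-1$ edges, so it is zero. Therefore, the probability in the lemma is at least
\[\Big(1-\frac{C\ell^2}{n}\Big)\sum_{s=1}^{\ell}\frac{(2s)^{s-1}e^{-2s}}{s!}.\]
The $s$th term is the probability that a Galton--Watson tree with Poisson$(2)$ offspring has $s$ vertices. So the infinite sum is $y$. The terms are at most $(2/e)^s$, and the statement follows.
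\end{proof}

\begin{lemma}\label{influence}
For $\eps_0\le\eps\le1/200$, there is a $\{0,1\}$-valued function $\iota$ of $T-\rho$ such that
\[\E\big(\log(k_{2\eps}/k_\eps)-\iota\log2\big)^2\le C\eps^c.\]
\end{lemma}
\begin{proof}
We may assume that $\eps$ is small. Let $\ell=\lfloor c_2\log(1/\eps)\rfloor$ for a small constant $c_2>0$. We set $\iota=0$ if there is a $\{0,\pm1\}$-valued vector $g$ with at most $\ell$ nonzero entries such that $0\ne P_\emptyset g\in V_{T-\rho}$. Otherwise we set $\iota=1$. For such a $g$, the number $\ip{g}{\partial\rho}$ is a nonzero integer. So $\iota=0$ implies that $k_\eps\ge1/\ell$.

Let $J=\log(k_{2\eps}/k_\eps)\ge0$. By \eqref{ktails}, $\E J^4\le C$. So it is enough to prove that
\begin{align}
\PP(\iota=0,\ J\le C\eps^c)&\ge y-C\eps^c,\label{case0}\\
\PP(\iota=1,\ |J-\log2|\le C\eps^c)&\ge1-y-C\eps^c.\label{case1}
\end{align}

Let $\mathcal{P}$ be the event that $\rho$ is peripheral of order at most $\ell$. On this event $\iota=0$. Let $F$ and $g$ be as in \eqref{gdef}. Then $(P_\emptyset-P_{X_\eps+\rho})g$ is the dual basis vector $d_\rho$ of $X_\eps+\rho$ from the proof of Lemma~\ref{balance}. So $1/k_\eps=|P_\emptyset g|^2-|P_{X_\eps+\rho}g|^2$, and
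\[J\le k_{2\eps}\Big(\frac1{k_\eps}-\frac1{k_{2\eps}}\Big)\le3|P_{X_{2\eps}}g|^2\le3\ell\sum_{e\in F}|P_{X_{2\eps}}e|^2.\]
Let $m_e$ be the number of patterns of order at most $\ell$ with $e\in F$ and $K\subset T$. The union of two of them is a connected set of at most $2\ell$ faces, so $\E m_e^2\le C^\ell$ by \eqref{incl}. Since $\E|P_{X_{2\eps}}e|^4\le2\eps$, the Cauchy--Schwarz inequality gives
\[\E[J;\mathcal{P}]\le\frac{3\ell}N\sum_e\E\,m_e|P_{X_{2\eps}}e|^2\le C^\ell\sqrt\eps\le\eps^{1/4},\]
provided that $c_2$ is small enough. Together with Lemma~\ref{periph}, this proves \eqref{case0}.

Let $\eps^*=\max(2\eps,\eps_1)$, $W_i=W_{\eps^*}(e_i)$ and $\Sigma=W_1+W_2+W_3$. Note that $\eps^*\le C\eps^c$. By Lemma~\ref{stable} and \eqref{orth}, there is a constant $0<c_3<1$ such that apart from an event of probability $C\eps^{c_3}$, both $Z_\eps$ and $Z_{2\eps}$ are within $C\eps^{c_3}$ of $\Sigma$. Let $t=\eps^{-c_3/4}$. By symmetry and Lemma~\ref{tails}(b),
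\[\tfrac13\E[\Sigma;\,1/t\le\Sigma\le3t]\ge\E[W_1;\,W_1\le\sqrt t]-\sqrt t\,\PP(\max(W_2,W_3)>t)-1/t\ge1-y-Ct^{-c}.\]
So by \eqref{biased}, with probability at least $1-y-C\eps^c$, we have $k_\eps\le4t\eps$ and $|J-\log2|\le Ct\eps^{c_3}$. Since $4t\eps<1/\ell$, we have $\iota=1$ on this event. This proves \eqref{case1}.
\end{proof}

\section{The proof of Theorem~\ref{thm2}}

For a subset $S$ of a hypertree, let $S_\eps$ be obtained from $S$ by deleting each face independently with probability $\eps$, and let
\[\Phi_\eps(S)=\frac{\E\log\Gr(S_\eps)}{1-\eps}.\]
Thus $\Phi_0(T)=\log\Gr(T)$. By \eqref{update},
\begin{equation}\label{grad}
\Phi_\eps(T)-\Phi_\eps(T-\rho)=\E[\log k_\eps\mid T,\rho].
\end{equation}

\begin{lemma}\label{regular}
Let $\delta\le1/100$ be a power of $1/2$. Then
\[\limsup_{n\to\infty}n^{-2}\Var(\Phi_0(T)-\Phi_\delta(T))\le C\delta^c.\]
\end{lemma}
\begin{proof}
By \eqref{poincare}, \eqref{grad} and Lemma~\ref{influence}, we have $\Var(\Phi_{2\eps}(T)-\Phi_\eps(T))\le C\eps^cn^2$ for $\eps_0\le\eps\le\delta/2$. Summing the standard deviations over the powers of $1/2$, we get
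\[\Var(\Phi_\delta(T)-\Phi_{\eps_0}(T))\le C\delta^cn^2.\]
The derivative of $(1-\eps)\Phi_\eps(T)$ with respect to $\eps$ is $-N\E[\log k_\eps\mid T]$. So by \eqref{ktails}, the $L^2$ norm of $\Phi_0(T)-(1-\eps_0)\Phi_{\eps_0}(T)$ is at most $CN\eps_0\log n=o(n)$. Finally, \eqref{poincare} and \eqref{grad} give $\Var(\eps_0\Phi_{\eps_0}(T))\le C\eps_0^2N\log^2n=o(1)$.
\end{proof}

Let $\Delta_X=\sum_{\tau\in X}\partial\tau(\partial\tau)^{\mathsf T}$. For a function $\varphi$ and a fixed $\delta$, let
\[\nabla\varphi=\tr\varphi(\Delta_{X_\delta+\rho})-\tr\varphi(\Delta_{X_\delta-\rho}).\]

\begin{lemma}\label{poly}
For all $0<\delta\le1/100$ and $\zeta>0$, there is a polynomial $q$ with $q(0)=0$ such that
\[\limsup_{n\to\infty}\E(\log k_\delta-\nabla q)^2\le\zeta.\]
\end{lemma}
\begin{proof}
For $0<b<1$, let $\varphi_b(x)=\log(1+x/b)+\frac x3\log b$. With $\Delta=\Delta_{X_\delta-\rho}$, we have
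\[\nabla\varphi_b=\log k',\qquad\text{where }k'=b+\ip{\partial\rho}{b(b+\Delta)^{-1}\partial\rho}.\]
Moreover, $k'\le4$ and
\[0\le k'-k_\delta\le4\sqrt b+\ip{\partial\rho}{1_{(0,\sqrt b]}(\Delta)\partial\rho}.\]
We use L\"uck's argument \cite{luck}. The product of the nonzero eigenvalues of $\Delta_{X_\delta}$ is a positive integer, and their sum is at most $3N$. So at most $6N/\log(1/b)$ of them are at most $\sqrt b$. By Lemma~\ref{mecke} and \eqref{frame}, it follows that
\[\E(k'-k_\delta)\le4\sqrt b+\frac{C}{\delta\log(1/b)}.\]
Together with \eqref{ktails}, this shows that $\nabla\varphi_b$ converges to $\log k_\delta$ in $L^2$ as $b\to0$, uniformly in $n$. We fix a small enough $b$.

By interlacing, there is a random finite union of intervals $\mathcal{I}\subset[0,\infty)$ of total length $3$ such that $\nabla\varphi=\int_{\mathcal{I}}\varphi'$ for every smooth $\varphi$. Let $\nu_n$ be the measure with density $\PP(x\in\mathcal{I})$. Then
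\begin{equation}\label{shift}
\E(\nabla\varphi_b-\nabla q)^2\le3\int(\varphi_b'-q')^2\,d\nu_n.
\end{equation}
The $j$th moment of $\nu_n$ is $\E\nabla x^{j+1}/(j+1)$. We have
\begin{equation}\label{walks}
\tr\Delta_X^{j+1}=\sum_{\tau_0,\dots,\tau_j\in X}\ip{\partial\tau_0}{\partial\tau_1}\cdots\ip{\partial\tau_j}{\partial\tau_0}.
\end{equation}
In a nonzero term, each face is either a repetition of an earlier one, or one of the at most $3n$ triangles adjacent to the previous one. So by \eqref{incl}, the $j$th moment of $\nu_n$ is at most $3^{j+1}(j+9)^j$. It is also a rational function of $n$, so it converges. Thus $\nu_n$ converges weakly and in all moments to a measure $\nu$ with a finite exponential moment. The polynomials are dense in $L^2(\nu)$, and $\varphi_b'$ is bounded and continuous. So we can make the limit of the right hand side of \eqref{shift} as small as we like.
\end{proof}

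Given the polynomial $q$ of Lemma~\ref{poly}, let
\[Q_{\delta,\zeta}(S)=\frac{\E\tr q(\Delta_{S_\delta})}{1-\delta}.\]
This makes sense for every set $S$ of triangles, and by \eqref{walks}, it is a local statistic. We have $Q_{\delta,\zeta}(T)-Q_{\delta,\zeta}(T-\rho)=\E[\nabla q\mid T,\rho]$. So by \eqref{poincare}, \eqref{grad} and Lemmas~\ref{regular} and~\ref{poly},
\begin{equation}\label{approx}
\limsup_{n\to\infty}n^{-2}\Var\big(\log\Gr(T)-Q_{\delta,\zeta}(T)\big)\le C(\delta^c+\zeta)
\end{equation}
whenever $\delta\le1/100$ is a power of $1/2$. By \eqref{gramH}, Theorem~\ref{thm2} follows with $Q=\frac12Q_{\delta,\zeta}$, where $\delta$ and $\zeta$ are small enough.

\section{The proof of Theorem~\ref{thm1}}

In this section, $S=S_2(n,1)$.

\begin{lemma}\label{localclt}
For every local statistic $Q$, the sequences $n^{-2}\Var Q(T)$ and $n^{-2}\Var Q(S)$ converge to the same limit $\varsigma_Q^2$, where $\varsigma_Q\ge0$. Moreover, $(Q(T)-\E Q(T))/n$ converges in distribution to a centered normal random variable with variance $\varsigma_Q^2$.
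\end{lemma}
\begin{proof}
The kernel of $T$ vanishes between triangles with no common edge. So for connected sets $K_1,\dots,K_j$, the joint cumulant of the indicators of the events $K_i\subset T$ vanishes unless $K=\bigcup K_i$ is connected. In that case, it is $O_j(n^{-|K|})$ by \eqref{incl}, and $K$ has at most $|K|+2$ vertices. Thus every cumulant of $Q(T)$ is $O_{Q,j}(n^2)$. The variance is a rational function of $n$, so $n^{-2}\Var Q(T)$ converges. The normal limit follows by the method of moments.

In $S$, the covariances vanish under the same condition. In both models, the unions $K$ with fewer than $|K|+2$ vertices contribute $O(n)$ to the variance. If $K$ has $|K|+2$ vertices, then its edge-triangle incidence graph is a tree. So for $K'\subset K$, the Cauchy--Binet formula shows that $\Gr(K')$ is the number of ways of assigning to the triangles of $K'$ distinct edges contained in them. Thus $\PP(K'\subset S)=(1+O(1/n))\PP(K'\subset T)$, and the two variances differ by $O(n)$.
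\end{proof}

It remains to bound the variance from below.

\begin{lemma}\label{positive}
There is a constant $c_4>0$ such that if $\delta\le1/100$ and $\zeta\le c_4\delta^2$, then $Q=Q_{\delta,\zeta}$ satisfies $\varsigma_Q\ge c_4$.
\end{lemma}
\begin{proof}
For a function $f$ and two faces $\tau,\tau'$ of a complex $Y$, let
\[D_f(\tau,\tau')=f(Y-\tau)+f(Y-\tau')-f(Y)-f(Y-\tau-\tau').\]
For an edge $e$, let
\[\Theta_e(f,Y)=\frac1{\deg(e)}\sum_{\{\tau_1,\tau_2,\tau_3\}}\min_{i\ne j}D_f(\tau_i,\tau_j)^+-\sum_{\{\tau,\tau'\}}D_f(\tau,\tau')^-,\]
where the sums are over triples and pairs of faces of $Y$ containing $e$.

\emph{Step 1: $\E\Theta_e(\Phi_\delta,T)\ge c$.} By \eqref{update}, in the complex $T$,
\[D_{\Phi_\delta}(\tau,\tau')=-(1-\delta)\E\big[\log\big(1-\cos^2(x_\tau,x_{\tau'})\big)\mid T\big]\ge0,\]
where the projections are taken with respect to $X_\delta-\tau-\tau'$. Let $c_5>0$ be a small constant. We call three faces of $X_\delta$ containing $e$ \emph{tied} if this squared cosine is at least $c_5$ for all three pairs.

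Let $X=X_\delta$, and let $\tau_1,\tau_2,\tau_3$ be independent uniform random triangles containing $e$. By Lemma~\ref{tails}(a),(c) and Markov's inequality, with probability at least $c$, all seven edges of these triangles satisfy $c_1\le W_\delta\le C$. By \eqref{ward}, their projections have inner products $o(1)$ with probability $1-o(1)$. Then, with suitable orientations,
\[\delta^{-1}\ip{x_{\tau_i}}{x_{\tau_j}}=W_\delta(e)+b_i1_{i=j}+o(1),\qquad\text{where }2c_1\le b_i\le2C.\]
This $3\times3$ matrix has determinant at least $c$. After projecting out one of the three vectors, say $x_{\tau_3}$, the other two have a Gram matrix of the same form, with $W_\delta(e)b_3/(W_\delta(e)+b_3)$ in place of $W_\delta(e)$. So if $c_5$ is small enough, the three triangles are tied in $X+\tau_1+\tau_2+\tau_3$. Applying Lemma~\ref{mecke} three times, we see that the expected number of tied triples at $e$ is at least $c$. Since $\E\deg(e)^4\le C$, this remains true, with $c/2$ in place of $c$, if we also require $\deg(e)$ to be at most a large constant. Step 1 follows. Note that its constant does not depend on $\delta$.

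\emph{Step 2: $\E\Theta_e(Q,S)\ge c$.} Thinning $T-\tau'$ is the same as thinning $T$ conditioned on an event of probability $\delta$. So
\[|D_Q(\tau,\tau')-D_{\Phi_\delta}(\tau,\tau')|\le(1+1/\delta)\,\E\big[|\log k_\delta-\nabla q|\;\big|\;T,\ \rho=\tau\big].\]
By Lemma~\ref{poly} and the Cauchy--Schwarz inequality,
\[\E|\Theta_e(Q,T)-\Theta_e(\Phi_\delta,T)|\le C\sqrt\zeta/\delta+o(1).\]
So $\E\Theta_e(Q,T)\ge c$ if $c_4$ is small enough. M\'esz\'aros and Peled \cite[Theorem 4]{MP} proved that $T$ and $S$ can be coupled so that $\E|T\triangle S|=o(n^2)$. The value of $\Theta_e(Q,\cdot)$ depends only on the faces within a bounded distance of $e$, and it is bounded by a polynomial in their number. In both models, this number has bounded moments. Thus $\E\Theta_e(Q,S)=\E\Theta_e(Q,T)+o(1)$.

\emph{Step 3: a covariance in the $1$-out complex.} For two distinct edges $e',e''$, let $G_{e'e''}$ be the number of edges $e\notin\{e',e''\}$ which lie in both of the triangles picked by $e'$ and $e''$. Let $G=\sum_{\{e',e''\}}G_{e'e''}$. By the Efron--Stein inequality, $\Var G\le Cn^2$.

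By symmetry, conditioning on a single pick does not change the mean of $G$. So $G-\E G$ is the sum of the second order terms of its Hoeffding decomposition. The term of the pair $\{e',e''\}$ is $G_{e'e''}+O(1/n)$. Thus, if the event $\mathcal{M}$ prescribes the picks of a bounded set $F$ of edges, then
\[\E[G\mid\mathcal{M}]-\E G=\sum_{\{e',e''\}\subset F}G_{e'e''}+O(1/n).\]
By inclusion-exclusion, the indicator of $K\subset S$ is a linear combination of the indicators of such events. Those which prescribe exactly one pick for each triangle of $K$ have coefficient $1$. The others prescribe more than $|K|$ picks, so their total probability, summed over the sets $K$ with $w(K)\ne0$, is $O(n)$. Since $D_Q(\tau,\tau')=-\sum_{K\subset S:\,\tau,\tau'\in K}w(K)$, we obtain
\[-\Cov(Q(S),G)=\E\sum_e\sum_{\{\tau,\tau'\}}D_Q(\tau,\tau')+O(n),\]
where the inner sum is over the pairs of faces of $S$ which contain $e$ and are both different from the pick of $e$.

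Every triple of faces containing $e$ includes such a pair, and every pair is in fewer than $\deg(e)$ triples. So the inner sum is at least $\Theta_e(Q,S)$. By Step 2, $|\Cov(Q(S),G)|\ge cn^2$ for all large enough $n$. Thus $\Var Q(S)\ge cn^2$, and the lemma follows from Lemma~\ref{localclt}.
\end{proof}

For large $j$, let $Q_j=\frac12Q_{\delta,\zeta}$ with $\delta=2^{-j}$ and $\zeta=c_4\delta^2$. Let
\[H_n=\frac{\log|H_1(T_n,\mathbb{Z})|-\E\log|H_1(T_n,\mathbb{Z})|}{n}\qquad\text{and}\qquad H_{n,j}=\frac{Q_j(T_n)-\E Q_j(T_n)}{n}.\]
By \eqref{gramH} and \eqref{approx},
\[\lim_{j\to\infty}\limsup_{n\to\infty}\E(H_n-H_{n,j})^2=0.\]
It follows that $\varsigma_{Q_j}$ is a Cauchy sequence, and its limit $\varsigma$ satisfies $\lim_{n\to\infty}\E H_n^2=\varsigma^2$. By Lemma~\ref{positive}, $\varsigma\ge c_4/2$. By Lemma~\ref{localclt}, for every real $s$,
\[\lim_{n\to\infty}\E e^{isH_n}=\lim_{j\to\infty}\exp\big(-\varsigma_{Q_j}^2s^2/2\big)=e^{-\varsigma^2s^2/2}.\]
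This proves Theorem~\ref{thm1}.

\end{document}
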